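\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bN}{\mathbf{N}}

\begin{document}

\title{An Asymptotically F-Distributed Chow Test with Time-Varying Second Moments and an Unknown Break Date}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that a Chow test based on a series variance estimator can keep its standard F limit when the regressor moments and the long run variance change over time in an unknown way, and when the break date is estimated from the same data. A fixed number of basis functions is repeated over the cells of a partition of the sample, and the date is chosen by a rotation-invariant criterion. No bootstrap or simulated critical value is needed. We prove that a functional central limit theorem alone cannot give the F limit for all variance paths with any single choice of bases, that the asymptotic size error for a known date and a fixed partition is of second order in the cell length, and that estimating the date costs no power against large breaks.
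\end{abstract}

\section{Introduction}

Events that may shift the coefficients of a time series regression often change the volatility of the data as well, and their timing is seldom known. A useful version of the \citet{Chow1960} test should allow for both features, in addition to autocorrelation. It should also account for the sampling error in its heteroscedasticity and autocorrelation robust (HAR) variance estimator, as the fixed-smoothing approach of \citet{KV2005} and \citet{Sun2013} does.

\citet{SW2019} obtain a fixed-smoothing Chow test with an F limit by orthonormalizing the basis functions of a series HAR estimator. Their theory has two restrictions. First, the second moment matrix of the regressors and the long run variance of the scores must be constant over the whole sample. Second, the break date must be known. They point out that maximizing the statistic over dates destroys the F limit; see also \citet{CV2017}. The first restriction matters too: \citet{Casini2024} shows that the usual fixed-$b$ limits are not pivotal when second moments vary.

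In this paper we remove both restrictions. We keep the Wald statistic of \citet{SW2019} and change only the bases and the rule for choosing the date. The sample is divided into $M$ cells, and the same $K$ orthonormal functions are used in every cell. With Fourier bases and equal cells, this amounts to retaining every $M$-th frequency. The date maximizes the least squares criterion augmented by $K$ analogous terms, one for each basis function. Our main result, Theorem \ref{thm:main}, is that the scaled Wald statistic for $p$ restrictions, evaluated at this date, converges to $F_{p,K-p+1}$. The paths of the two moment matrices can be arbitrary bounded, positive definite functions of time. The number $K$ is fixed. The number $M$ can be fixed if the paths are constant on the cells, and it grows otherwise.

Three further results describe the scope of the theorem. Some condition beyond a functional central limit theorem (FCLT) is necessary, whatever bases are used (Proposition \ref{prop:imposs}). For a known date and a fixed partition, an FCLT still gives a size error of second order in the cell length, and we find its leading term for step function bases (Theorem \ref{thm:fixed}). Finally, robustness costs no local power when the date is known, and the power loss from estimating the date vanishes as the break grows, uniformly over significance levels (Theorem \ref{thm:power}).

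This study contributes to the literature on break tests under nonstationary volatility. \citet{Hansen2000} and \citet{Zhou2013} use the bootstrap. For two known regimes with different variances, \citet{IM2016} give a conservative test of a scalar restriction, and \citet{HK2025} give Welch-type approximations to a nonpivotal fixed-$K$ limit. For an unknown date and a scalar mean, \citet{Heinrichs2025} obtains a self-normalized test of exact asymptotic level when the long run variance is constant. \citet{HM2026} allow very general variance paths and need no blocking, at the price of a conservative test with simulated critical values. To our knowledge, no earlier test for a break at an unknown date has a standard F limit under time-varying second moments.

Our construction borrows three ideas. Pairing the two regimes is the solution of \citet{Scheffe1943} and \citet{Bennett1951} to the Behrens--Fisher problem. Interleaving blocks to self-normalize a nonstationary series is due to \citet{HD2021}, and \citet{Heinrichs2025} proves a Brownian sheet limit for interleaved partial sums of a scalar series. The fact that a choice based on total sums of squares and products preserves exact F tests is due to \citet{Lauter1996}; see also \citet{LGK1998}. What is new here is that repeated bases create the rotation invariance that this last principle needs, and that the principle can then be applied to the break date.

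Section \ref{sec:setting} defines the statistics. Section \ref{sec:fsa} studies general bases, and Section \ref{sec:F} develops the F and t theory. Section \ref{sec:ext} adds stable covariates and multiple breaks. Section \ref{sec:concl} concludes, and the appendix contains the proofs.

\section{Basic Setting and Test Statistics}\label{sec:setting}

We observe a scalar $Y_t$ and a $1\times m$ vector $X_t$, possibly from a triangular array, with
\[
Y_t=X_t\beta_1\,1\{t\le\lambda_0T\}+X_t\beta_2\,1\{t>\lambda_0T\}+u_t,\qquad t=1,\dots,T .
\]
The break fraction $\lambda_0$ belongs to a given compact set $\cL\subset(0,1)$. Let $\cR$ be a $p\times m$ matrix of rank $p$, and let $R=[\cR,-\cR]$. If the date is known, then $\cL=\{\lambda_0\}$ and the null hypothesis is $\cR\beta_1=\cR\beta_2$. If $\cL$ has more than one point, the null hypothesis is $\beta_1=\beta_2$. We write $H_0$ for both cases.

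For a candidate date $\lambda$, let
\[
D(r,\lambda)=\big[1\{r\le\lambda\}I_m,\ 1\{r>\lambda\}I_m\big],\qquad \tilde X_t(\lambda)=X_tD(t/T,\lambda).
\]
Let $\hat\beta(\lambda)$ and $\hat u_t(\lambda)$ be the OLS estimator and residuals from regressing $Y_t$ on $\tilde X_t(\lambda)$, and let $\hat Q(\lambda)=T^{-1}\sum_t\tilde X_t(\lambda)'\tilde X_t(\lambda)$. Given $K\ge p$ basis functions $\phi_1,\dots,\phi_K$, define
\[
\hat\eta_0(\lambda)=\sqrt T R\hat\beta(\lambda),\qquad
\hat\eta_k(\lambda)=R\hat Q(\lambda)^{-1}\frac1{\sqrt T}\sum_{t=1}^T\phi_k\Big(\frac tT\Big)\tilde X_t(\lambda)'\hat u_t(\lambda),\quad 1\le k\le K .
\]
The series HAR Wald statistic and its scaled version are
\[
F_T(\lambda)=\hat\eta_0'\Big(\frac1K\sum_{k=1}^K\hat\eta_k\hat\eta_k'\Big)^{-1}\hat\eta_0,\qquad
F_T^*(\lambda)=\frac{\nu}{Kp}F_T(\lambda),\qquad \nu=K-p+1,
\]
with $F_T=\infty$ if the matrix is singular. For $p=1$, let $t_T(\lambda)=\hat\eta_0/(K^{-1}\sum_{k=1}^K\hat\eta_k^2)^{1/2}$.

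We estimate the date by any measurable maximizer $\hat\lambda$ over $\cL$ of
\begin{equation}\label{eq:J}
J_T(\lambda)=\sum_{k=0}^K\hat\eta_k(\lambda)'\big[R\hat Q(\lambda)^{-1}R'\big]^{-1}\hat\eta_k(\lambda).
\end{equation}
When $\cR=I_m$, the term with $k=0$ is the fall in the sum of squared residuals from allowing a break at $\lambda$. The remaining terms make the criterion treat the numerator and denominator of $F_T$ symmetrically. The test rejects when $F_T^*(\hat\lambda)$ exceeds the $1-\alpha$ quantile of $F_{p,\nu}$.

\section{Fixed-smoothing Asymptotic Distributions}\label{sec:fsa}

Throughout, $Q(\cdot)$ and $\Omega(\cdot)$ are nonrandom, bounded, measurable $m\times m$ matrix functions on $[0,1]$ that are positive definite almost everywhere. We write $|\cdot|$ for the Euclidean norm of a vector or matrix, and we set $\phi_0\equiv1$.

\begin{assumption}\label{as:XX}
$T^{-1}\sum_{t\le rT}X_t'X_t\to^p\int_0^rQ(s)\,ds$ uniformly in $r\in[0,1]$.
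\end{assumption}

\begin{assumption}\label{as:Xu}
$T^{-1/2}\sum_{t\le rT}X_t'u_t\Rightarrow B(r):=\int_0^r\Omega(s)^{1/2}dW_m(s)$ in the Skorokhod space, where $W_m$ is a standard Brownian motion.
\end{assumption}

\citet{SW2019} treat the case of constant $Q$ and $\Omega$. With $D=D(r,\lambda)$, define
\[
S_k=\int_0^1\phi_kD'\,dB,\qquad Q_{\lambda,k}=\int_0^1\phi_kD'QD\,dr,\qquad Q_\lambda=Q_{\lambda,0}.
\]

\begin{lemma}\label{lem:limit}
Let Assumptions \ref{as:XX} and \ref{as:Xu} hold, and let $\phi_1,\dots,\phi_K$ be fixed, left-continuous functions of bounded variation. Under $H_0$, for $\lambda\in\cL$, the vectors $\hat\eta_0(\lambda),\dots,\hat\eta_K(\lambda)$ converge jointly in distribution to
\[
\eta_0=RQ_\lambda^{-1}S_0,\qquad \eta_k=RQ_\lambda^{-1}\big(S_k-Q_{\lambda,k}Q_\lambda^{-1}S_0\big),\quad 1\le k\le K .
\]
\end{lemma}

For constant $Q$ and $\Omega$, this gives Theorem 3.1 of \citet{SW2019}. In general, the $\eta_k$ are correlated and have unequal variances. One might hope to design bases that repair this for every process satisfying the two assumptions. That is impossible, even in a location model with a known date and bases that depend on $T$.

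\begin{proposition}\label{prop:imposs}
Let $m=p=1$, $X_t=1$, $\cL=\{\lambda\}$, and let $K$ be fixed. For each $T$, let $\phi_1,\dots,\phi_K$ be any nonrandom functions. There is a centered Gaussian array $\{u_t\}$ satisfying Assumption \ref{as:Xu}, with $\Omega$ continuous and positive, for which $F_T^*(\lambda)$ does not converge in distribution to $F_{1,K}$ under $H_0$.
\end{proposition}

Part of the proof uses a perturbation in the spirit of \citet{Muller2007}. The proposition implies that an exact F limit requires us to restrict the paths, to let the bases depend on the process, or to assume more than an FCLT. The next section shows that each of the three is sufficient.

\section{Asymptotic F and t Theory}\label{sec:F}

\subsection{Designing the bases}

Let $\psi_0\equiv1,\psi_1,\dots,\psi_K$ be orthonormal in $L^2(0,1]$, left-continuous, and of bounded variation. Choose knots $0=r_0<r_1<\dots<r_M=1$, and let $h=\max_i(r_i-r_{i-1})$. From now on we use the bases
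\begin{equation}\label{eq:bases}
\phi_k(r)=\psi_k\Big(\frac{r-r_{i-1}}{r_i-r_{i-1}}\Big)\qquad\text{for } r\in(r_{i-1},r_i].
\end{equation}
They are orthonormal on every cell:
\begin{equation}\label{eq:cell}
\int_{r_{i-1}}^{r_i}\big(\phi_j\phi_k-1\{j=k\}\big)\,dr=0,\qquad 0\le j,k\le K .
\end{equation}
Two choices of $\{\psi_k\}$ are natural. The \emph{Fourier bases} are $\sqrt2\cos2\pi jr$ and $\sqrt2\sin2\pi jr$ for $1\le j\le K/2$, with $K$ even. The \emph{step bases} are any orthonormal system that is constant on each of $n=K+1$ equal subintervals. Both satisfy $\sum_{k=1}^K\psi_k^2\equiv K$.

\subsection{The F and t limits}

To let $M$ grow at any rate below $T$, we use a standard type of weak dependence condition. Let $v_t=X_t'u_t$ for $1\le t\le T$ and $v_t=0$ for $t>T$. For a filtration $\{\mathcal F_t\}_{t\in\mathbb Z}$, which may depend on $T$, let $\cP_t=E(\cdot\mid\mathcal F_t)-E(\cdot\mid\mathcal F_{t-1})$. Let $Q_t$ and $\Omega_t$ be the averages of $Q$ and $\Omega$ over $((t-1)/T,t/T]$.

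\begin{assumption}\label{as:dep}
(i) $\sup_{t,T}E|X_t|^2<\infty$, $v_t=\sum_{l\ge0}\cP_{t-l}v_t$, and $\sup_{t,T}\|\cP_{t-l}v_t\|_q\le\varrho_l$ for some $q>2$ and a summable sequence $\{\varrho_l\}$.

(ii) With $d_t=\sum_{l\ge0}\cP_tv_{t+l}$, both $a_t=X_t'X_t-Q_t$ and $a_t=d_td_t'-\Omega_t$ satisfy
\[
\lim_{L\to\infty}\limsup_{T\to\infty}\frac1T\sum_{t=1}^{T-L}E\Big|\frac1L\sum_{l=1}^La_{t+l}\Big|=0 .
\]
\end{assumption}

Part (i) is the condition of \citet{Hannan1973}. Part (ii) says that $Q$ and $\Omega$ are the local second moment and the local long run variance. By the mean ergodic theorem it holds, for example, when stationary ergodic regressors and errors satisfying (i) are rescaled by bounded, piecewise continuous functions of $t/T$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:XX} and \ref{as:Xu} hold, fix $K\ge p$, and use the bases \eqref{eq:bases}. Suppose that one of the following conditions holds.
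\begin{enumerate}
\item[(C1)] The knots are fixed, $Q$ and $\Omega$ are constant on each cell, and every point of $\cL$ is a knot.
\item[(C2)] $r_i=i/M$, $M\to\infty$, and $M\le\bar M_T$. Here $\bar M_T\to\infty$ is a sequence that depends on the process and whose existence is part of the assertion.
\item[(C3)] $r_i=i/M$, $M\to\infty$, $M/T\to0$, and Assumption \ref{as:dep} holds.
\end{enumerate}
Then, under $H_0$,
\[
F_T^*(\hat\lambda)\to^dF_{p,K-p+1},\qquad\text{and}\qquad t_T(\hat\lambda)\to^dt_K\ \text{ when }p=1 .
\]
\end{theorem}

The theorem contains new information even in its simplest case. Take a known date and the knots $0,\lambda_0,1$. After multiplication by $\sqrt{\lambda_0(1-\lambda_0)}$, the bases \eqref{eq:bases} satisfy the orthonormality condition of \citet[Proposition 4.1]{SW2019}, and $F_T^*$ is their statistic. By (C1), its F limit survives arbitrary breaks in $Q$ and $\Omega$ at $\lambda_0$. Under their own assumptions, (C1) also allows the date to be estimated from any finite grid. Conditions (C2) and (C3) allow arbitrary paths and a continuum of dates.

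The reason for the result is as follows. By \eqref{eq:cell}, the processes $\hat\eta_0(\cdot),\dots,\hat\eta_K(\cdot)$ are asymptotically independent copies of one Gaussian process. The covariance of that process is unknown, but the joint law of the copies is invariant under rotations of the index $k$. The criterion \eqref{eq:J} is also invariant, so the invariance holds at the selected date. This is enough to determine the law of the Wald statistic.

\subsection{Accuracy with a fixed partition}

Suppose now that the date $\lambda$ is known, that the partition is fixed, and that only the FCLT is available. For the step bases, let $\mathcal E_j$ be the union over all cells of the $j$-th of their $n=K+1$ equal subintervals, and define
\[
\xi_j=RQ_\lambda^{-1}\int_{\mathcal E_j}D'\,dB,\qquad V=\var(\eta_0),\qquad A_j=nV^{-1/2}\var(\xi_j)V^{-1/2}-I_p .
\]

\begin{theorem}\label{thm:fixed}
Let Assumptions \ref{as:XX} and \ref{as:Xu} and $H_0$ hold with $\cL=\{\lambda\}$, and let $Q$ and $\Omega$ have bounded variation.

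(a) If $\sum_{k=1}^K\psi_k^2\equiv K$, there are constants $C$ and $h_0>0$ such that every fixed partition with $h\le h_0$ satisfies
\[
\sup_x\Big|\lim_{T\to\infty}P\big(F_T^*(\lambda)\le x\big)-P(F_{p,\nu}\le x)\Big|\le Ch^2 .
\]

(b) Suppose that the step bases are used, that $\lambda$ is a knot, and that $Q$ is constant on each regime. Let $w$ be the density and $y_\alpha$ the $1-\alpha$ quantile of the $\mathrm{Beta}(p/2,\nu/2)$ law. Then $A_j=O(h)$, and the limiting null rejection probability is
\[
\alpha-\kappa\sum_{j=1}^n\big[(\tr A_j)^2+2\tr A_j^2\big]+O\Big(\sum_{j=1}^n|A_j|^3\Big),
\]
where
\[
\kappa=\frac{y_\alpha(1-y_\alpha)w(y_\alpha)\,[(n+4)y_\alpha-p-2]}{2(n^2-1)p(p+2)} .
\]
For all $p$ and $K\ge p$, we have $\kappa>0$ when $\alpha\le0.083$. At such levels, the limiting size is at most $\alpha$ for all sufficiently small $h$.
\end{theorem}

The rate in (a) is attained. If $Q=I_m$, $\Omega(r)=(1+r)I_m$, and each regime has $M/2$ equal cells, then $|A_1|$ is of exact order $h$. For $p=1$, the last conclusion of (b) holds for every $h$ by the theorem of \citet{BS2006}, which underlies the method of \citet{IM2010}. Part (b) is a local version of that theorem for any number of restrictions.

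\subsection{Power}

Let $V$ be the variance of $\eta_0$ at $\lambda_0$, and let $F_{p,\nu}(\tau)$ be a noncentral F variable with noncentrality $\tau$.

\begin{theorem}\label{thm:power}
Let the conditions of Theorem \ref{thm:main} hold, except for $H_0$. In (a)--(c), let $\beta_1-\beta_2=\delta_T/\sqrt T$.

(a) If $\cL=\{\lambda_0\}$ and $\delta_T\to\delta$, then $F_T^*(\lambda_0)\to^dF_{p,\nu}(\delta'\cR'V^{-1}\cR\delta)$.

(b) If $\cR=I_m$ and $\delta_T\to\delta$, then $F_T^*(\hat\lambda)$ has a limit in distribution $F^*_\delta$, and
\[
\lim_{|\delta|\to\infty}\ \sup_x\Big|P(F_\delta^*>x)-P\big(F_{p,\nu}(\delta'V^{-1}\delta)>x\big)\Big|=0 .
\]

(c) If $\cR=I_m$ and $|\delta_T|\to\infty$, then $\hat\lambda\to^p\lambda_0$ and $F_T^*(\hat\lambda)\to^p\infty$.

(d) Let (C2) or (C3) hold, and suppose instead that $Y_t=X_t\beta(t/T)+u_t$ for a fixed, left-continuous $\beta(\cdot)$ of bounded variation. If $RQ_\lambda^{-1}\int_0^1D'Q\beta\,dr\ne0$ for some $\lambda\in\cL$, then $F_T^*(\hat\lambda)\to^p\infty$.
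\end{theorem}

The noncentrality in (a) is that of the OLS Wald test with known variance. When $Q$ and $\Omega$ are constant, our test therefore has the same local power as the test of \citet{SW2019} with the same $K$. In (b), the supremum includes the critical values at which the known-date test has intermediate power, so the statement is stronger than consistency. Part (d) covers multiple and gradual changes.

\section{The Chow Test with Time-Invariant Effects and Multiple Breaks}\label{sec:ext}

Let $Z_t$ be a row vector of covariates with a stable coefficient, and allow a given number $s$ of breaks:
\[
Y_t=X_t\beta_i+Z_t\gamma+u_t\qquad\text{for }\lambda_{i-1}T<t\le\lambda_iT,\quad i=1,\dots,s+1,
\]
where $\lambda_0=0$ and $\lambda_{s+1}=1$ in this section. The vector $\lambda=(\lambda_1,\dots,\lambda_s)$ ranges over a compact subset $\cL$ of $\{0<\lambda_1<\dots<\lambda_s<1\}$. Let $\tilde X_t(\lambda)$ consist of $X_t$ interacted with the $s+1$ regime indicators, followed by $Z_t$. Let $R$ stack the $sp$ contrasts $\cR(\beta_i-\beta_{i+1})$. Define $\hat\eta_k$, $F_T$, and $\hat\lambda$ as before. The null hypothesis is that these contrasts vanish if $\cL$ is a single point, and that there is no break otherwise.

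\begin{corollary}\label{cor:ext}
Let the conditions of Theorem \ref{thm:main} hold with $(X_t,Z_t)$ in place of $X_t$ and with $K\ge sp$. In (C1), let all candidate dates be knots. Then, under the null hypothesis,
\[
\frac{K-sp+1}{Ksp}\,F_T(\hat\lambda)\to^dF_{sp,K-sp+1}.
\]
\end{corollary}

\section{Conclusion}\label{sec:concl}

The F theory for the HAR Chow test requires neither constant second moments nor a known break date. It suffices to repeat the bases across cells and to choose the date by a rotation-invariant criterion.

Our results are asymptotic, and we report no simulations. A larger $M$ reduces the effect of time variation but moves the bases to higher frequencies, where autocorrelation causes more bias. A data-driven choice of $M$ remains to be developed. We also do not claim that the test is optimal against small breaks at an unknown date. Finally, we have not proved that the test in Theorem \ref{thm:fixed}(b) is conservative for every partition when $p>1$. That would require a global extension of the Bakirov--Sz\'ekely inequality to Hotelling's statistic, and we have only the local one.

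\section{Appendix of Proofs}

For $0\le k\le K$, let
\[
B_{k,T}(r)=\frac1{\sqrt T}\sum_{t\le rT}\phi_k\Big(\frac tT\Big)X_t'u_t,\qquad
C_{k,T}(r)=\frac1T\sum_{t\le rT}\phi_k\Big(\frac tT\Big)X_t'X_t .
\]
Define $\hat S_k(\lambda)=\int D'\,dB_{k,T}$ and $\hat Q_k(\lambda)=\int D'(dC_{k,T})D$. These are fixed linear functions of the increments of $B_{k,T}$ and $C_{k,T}$ over the regimes, and $\hat Q_0=\hat Q$. Under $H_0$, least squares algebra gives, for $\lambda\in\cL$,
\begin{equation}\label{eq:algebra}
\hat\eta_0=R\hat Q^{-1}\hat S_0,\qquad \hat\eta_k=R\hat Q^{-1}\big(\hat S_k-\hat Q_k\hat Q^{-1}\hat S_0\big),\quad 1\le k\le K .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
Let $\phi$ be left-continuous and of bounded variation, and let $Z$ be a right-continuous function of bounded variation with $Z(0)=0$. Then
\begin{equation}\label{eq:parts}
\int_{(0,r]}\phi\,dZ=\phi(r)Z(r)-\int_{(0,r)}Z\,d\phi .
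\end{equation}
For $Z=B$, the right side is the Wiener integral. It is continuous in $Z$ in the uniform norm. Hence, jointly in $k$,
\begin{equation}\label{eq:fixedlimit}
B_{k,T}\Rightarrow\int_0^{\cdot}\phi_k\,dB,\qquad C_{k,T}\to^p\int_0^{\cdot}\phi_kQ\,dr\quad\text{uniformly}.
\end{equation}
The lemma now follows from \eqref{eq:algebra}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:imposs}]
We have $\hat\eta_k=T^{-1/2}\sum_ta_{k,t}u_t$ for nonrandom weights $a_{k,t}$. The weights $a_{0,t}$ are constant on each regime and tend to $1/\lambda$ on the first. Set $a_{k,T+1}=0$ and
\[
\ell_T=\max_{1\le k\le K}\sum_{t=1}^T|a_{k,t}-a_{k,t+1}|.
\]
Let $\zeta,\epsilon_1,\epsilon_2,\dots$ be independent standard normal variables.

Suppose first that $\ell_T\to\infty$ along a subsequence, and let $k=k_T$ attain the maximum. On that subsequence set $z_0=0$ and $z_t=\ell_T^{-1/2}\operatorname{sign}(a_{k,t}-a_{k,t+1})$. For other $T$, set $z_t=0$. Let $u_t=\epsilon_t+\zeta\sqrt T(z_t-z_{t-1})$. The second term changes the scaled partial sums by at most $|\zeta|\ell_T^{-1/2}$. So Assumption \ref{as:Xu} holds with $\Omega=1$, and $\hat\eta_0=O_p(1)$. By summation by parts, the same term adds $\zeta\ell_T^{1/2}$ to $\hat\eta_k$. Thus $\hat\eta_k$ is normal with variance at least $\ell_T$, and $F_T\to^p0$ along the subsequence.

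Suppose next that $\ell_T$ is bounded. By Helly's selection theorem, along a subsequence the functions $r\mapsto a_{k,\lceil rT\rceil}$ converge pointwise and boundedly to functions $a_k$ of bounded variation. Take $u_t=\Omega(t/T)^{1/2}\epsilon_t$ with $\Omega$ continuous and positive. Along the subsequence, $(\hat\eta_k)$ converges to a centered normal vector $(\eta_k)$ with covariances $\int a_ja_k\Omega$. Therefore
\[
\limsup P(F_T\le K\varepsilon)\le P\Big(\eta_0^2\le\varepsilon\sum_{k=1}^K\eta_k^2\Big).
\]
Choose a point $r^*\in(0,\lambda)$ at which all $a_k$ are continuous, and choose $\varepsilon>0$ with $\varepsilon\sum_{k\ge1}a_k(r^*)^2<\lambda^{-2}$. Let $\Omega$ run through probability densities that converge weakly to the point mass at $r^*$. Then $(\eta_k)\to^d(a_k(r^*)\zeta)$, so the right side tends to zero. For some $\Omega$ it is below $P(F_{1,K}\le K\varepsilon)$, which rules out the F limit.
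\end{proof}

The proof of Theorem \ref{thm:main} uses two lemmas.

\begin{lemma}\label{lem:copies}
Under the conditions of Theorem \ref{thm:main}, as processes on $\cL\cup\{1\}$ with the uniform norm,
\[
(B_{0,T},\dots,B_{K,T})\Rightarrow(B_0,\dots,B_K),\qquad C_{k,T}\to^p1\{k=0\}\int_0^{\cdot}Q\,dr,
\]
where $B_0,\dots,B_K$ are independent copies of $B$. Under (C2) or (C3), this holds on $[0,1]$.
\end{lemma}

\begin{proof}
By \eqref{eq:cell}, we can subtract a constant from a function $f$ on each complete cell without changing the integral below. For $f$ of bounded variation, this gives
\begin{equation}\label{eq:osc}
\sup_r\Big|\int_0^r\big(\phi_j\phi_k-1\{j=k\}\big)f\Big|\le Ch\big(\sup|f|+\mathrm{TV}(f)\big),
\end{equation}
where $C$ depends only on $\{\psi_k\}$ and the dimension of $f$. By approximation in $L^1$, the left side tends to zero as $h\to0$ for every bounded measurable $f$.

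\emph{Condition (C1).} The limits of $B_{j,T}(r)$ and $B_{k,T}(r')$ in \eqref{eq:fixedlimit} are jointly normal with covariance $\int_0^{r\wedge r'}\phi_j\phi_k\Omega$. At knots, this equals $1\{j=k\}\int_0^{r\wedge r'}\Omega$ by \eqref{eq:cell}. In the same way, $\int_0^r\phi_kQ=0$ at knots for $k\ge1$.

\emph{Condition (C2).} Let $\mathcal Z_{T,M}$ collect the processes $B_{k,T}$ and $C_{k,T}$. For fixed $M$, it converges to the limit $\mathcal Z_M$ in \eqref{eq:fixedlimit}. As $M\to\infty$, the covariances and the nonrandom components of $\mathcal Z_M$ converge to those of the asserted limit. The family $\{\mathcal Z_M\}$ is tight, because the fourth moments of its increments are at most a constant times $|r-r'|^2$. So $\mathcal Z_M$ converges weakly to the asserted limit. Let $\rho(T,M)$ be the Prokhorov distance between the laws of $\mathcal Z_{T,M}$ and $\mathcal Z_M$. Since $\rho(T,M)\to0$ for each $M$, we can choose $\bar M_T\to\infty$ with $\max_{M\le\bar M_T}\rho(T,M)\to0$. The triangle inequality completes this case.

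\emph{Condition (C3).} Let $w_t$ be bounded weights that vanish outside $1\le t\le T$ and satisfy $\sum_t|w_{t+1}-w_t|=O(M)$. Let $a_t$ be either array in Assumption \ref{as:dep}(ii). Since $E|a_t|$ is bounded, for each fixed $L$,
\[
E\Big|\sum_{t=1}^Tw_ta_t-\sum_{t=1}^{T-L}w_t\frac1L\sum_{l=1}^La_{t+l}\Big|=O(LM)=o(T).
\]
Letting $T\to\infty$ and then $L\to\infty$ gives $T^{-1}\sum_tw_ta_t\to^p0$. Apply this with $w_t=(\phi_j\phi_k)(t/T)1\{t\le rT\}$. The sum $T^{-1}\sum_tw_t\Omega_t$ differs from $\int_0^r\phi_j\phi_k\Omega$ by $O(M/T)$, and likewise for $Q$. Hence, for each $r$,
\begin{equation}\label{eq:qv}
C_{k,T}(r)\to^p1\{k=0\}\int_0^rQ,\qquad
\frac1T\sum_{t\le rT}(\phi_j\phi_k)\Big(\frac tT\Big)d_td_t'\to^p1\{j=k\}\int_0^r\Omega .
\end{equation}
The first convergence is uniform in $r$, because the increments of $C_{k,T}$ are bounded by a constant times those of the increasing function $\tr C_{0,T}$, whose limit is continuous.

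The $d_t$ are martingale differences with $E\max_t|d_t|=O(T^{1/q})=o(\sqrt T)$. The martingale FCLT \citep[Theorem 7.1.4]{EK1986} states that if the expected largest jump tends to zero and the quadratic covariations converge in probability to a continuous nonrandom limit, then the martingales converge to the continuous Gaussian martingale with that covariation. By \eqref{eq:qv}, the processes $T^{-1/2}\sum_{t\le rT}\phi_k(t/T)d_t$ converge jointly to $(B_0,\dots,B_K)$.

It remains to replace $d_t$ by $v_t$. With $w_t=\phi_k(t/T)$, write
\[
\sum_{t=1}^iw_t(v_t-d_t)=\sum_{l\ge0}U_l(i),\qquad U_l(i)=\sum_{t=1}^iw_t\big(\cP_{t-l}v_t-\cP_tv_{t+l}\big).
\]
Each $U_l$ is a difference of two martingales, so Doob's inequality gives $\|\max_i|U_l(i)|\|_2\le C\varrho_l\sqrt T$. After a shift of index, $U_l(i)$ equals $\sum_{t=1}^i(w_{t+l}-w_t)\cP_tv_{t+l}$ plus at most $2l$ terms of the form $\pm w_t\cP_{t-l}v_t$. For fixed $l$, this gives $\|\max_i|U_l(i)|\|_2=O(\sqrt M+T^{1/q})=o(\sqrt T)$. Dominated convergence in $l$ finishes the proof.
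\end{proof}

\begin{lemma}\label{lem:select}
Let $\cL$ be a compact metric space, and let $K\ge p$. Let $G_0,\dots,G_K$ be independent copies of a centered Gaussian process $G$ on $\cL$ with continuous paths in $\mathbb R^p$. Suppose that $\var G(\lambda)$ is nonsingular for every $\lambda$, and that the coordinates of $G(\lambda)$ and $G(\tilde\lambda)$ span different subspaces of $L^2$ when $\lambda\ne\tilde\lambda$. Let $\mu(\cdot)$ be a continuous vector function and $H(\cdot)$ a continuous positive definite matrix function, both nonrandom. Let $\bN(\lambda)$ have rows $(G_0+\mu)',G_1',\dots,G_K'$, and let $J=\tr(\bN H\bN')$.

Then, almost surely, $J$ has a unique maximizer $\lambda^*$, and the last $K$ rows of $\bN(\lambda^*)$ have rank $p$. If $\mu=0$, then $O\bN(\lambda^*)$ has the same law as $\bN(\lambda^*)$ for every orthogonal matrix $O$.
\end{lemma}

\begin{proof}
\emph{Rank.} Let $\mathcal N$ be the set of $(K+1)\times p$ matrices whose last $K$ rows have rank below $p$. It is Lebesgue null and is preserved by right multiplication by invertible matrices. Fix $\lambda_1\in\cL$, and let $\Gamma$ have rows $G_k(\lambda_1)'$. Gaussian regression on $\Gamma$ gives
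\[
\bN(\lambda)=\Gamma\Psi(\lambda)+\bN^0(\lambda),
\]
where $\bN^0$ is independent of $\Gamma$ and $\Psi$ is nonrandom and continuous, with $\Psi(\lambda_1)=I_p$. Take a compact neighborhood $\mathcal U$ of $\lambda_1$ on which $\Psi$ is invertible, and condition on $\bN^0$.

For $\lambda\in\mathcal U$, the criterion $J(\lambda;\Gamma)$ is quadratic in $\Gamma$, with gradient $g=2\bN(\lambda)H(\lambda)\Psi(\lambda)'$. Its Hessian is at least $2c$ times the identity, for some $c>0$ that does not depend on $\lambda$. Let $\lambda$ maximize $J(\cdot\,;\Gamma)$ over $\mathcal U$, and let $\tilde\lambda$ maximize $J(\cdot\,;\tilde\Gamma)$ over $\mathcal U$, with gradients $g$ and $\tilde g$. Then
\[
J(\tilde\lambda;\tilde\Gamma)\ge J(\lambda;\tilde\Gamma)\ge J(\lambda;\Gamma)+\langle g,\tilde\Gamma-\Gamma\rangle+c|\tilde\Gamma-\Gamma|^2 .
\]
Adding the same inequality with the roles reversed gives $|\tilde\Gamma-\Gamma|\le|\tilde g-g|/(2c)$. So $\Gamma$ is a Lipschitz function of the gradient at a maximizer. If $\bN(\lambda)\in\mathcal N$, then $g\in\mathcal N$. The set of $\Gamma$ for which this happens at some maximizer is therefore a Lipschitz image of a subset of $\mathcal N$, and so it is null. Since $\Gamma$ has a density and finitely many neighborhoods cover $\cL$, almost surely $\bN(\lambda)\notin\mathcal N$ at every maximizer of $J$.

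\emph{Uniqueness.} Lemma 2.6 of \citet{KP1990} states that a Gaussian process $Z$ with continuous paths on a $\sigma$-compact metric space, with $\var(Z(a)-Z(b))>0$ for $a\ne b$, almost surely does not attain its supremum at two points. Apply it to
\[
Z(\lambda,U)=\tr\big(U'\bN(\lambda)H(\lambda)^{1/2}\big),
\]
where $U$ ranges over the $(K+1)\times p$ matrices of rank $p$ with $|U|=1$. If $Z(\lambda,U)-Z(\tilde\lambda,\tilde U)$ has zero variance, independence of the rows implies $UH(\lambda)^{1/2}G(\lambda)=\tilde UH(\tilde\lambda)^{1/2}G(\tilde\lambda)$ almost surely. The span condition then gives $\lambda=\tilde\lambda$, and nonsingularity gives $U=\tilde U$. Now $Z\le J^{1/2}$, with equality at $U=\bN H^{1/2}/|\bN H^{1/2}|$. By the first step, this $U$ has rank $p$ at every maximizer of $J$. Two maximizers of $J$ would thus give two maximizers of $Z$.

\emph{Invariance.} If $\mu=0$, the processes $O\bN$ and $\bN$ have the same law. They also have the same criterion $J$, and hence the same maximizer.
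\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:copies}, uniformly on $\cL$, we have $\hat Q(\lambda)\to^pQ_\lambda$ and $\hat Q_k(\lambda)\to^p0$ for $k\ge1$. By \eqref{eq:algebra}, $(\hat\eta_0,\dots,\hat\eta_K)\Rightarrow(G_0,\dots,G_K)$ in the uniform norm, where
\[
G_k(\lambda)=RQ_\lambda^{-1}\int_0^1D(r,\lambda)'\,dB_k(r).
\]
These processes are independent, identically distributed, and continuous.

We check the remaining conditions of Lemma \ref{lem:select}. For $e\in\mathbb R^p$, we have $e'G_k(\lambda)=\int f'\,dB_k$, where $f=D(\cdot,\lambda)b$ and $b=Q_\lambda^{-1}R'e$. Since $\Omega$ is positive definite almost everywhere, this integral determines the step function $f$. For $e\ne0$, we have $Rb=RQ_\lambda^{-1}R'e\ne0$, so $f$ jumps at $\lambda$ and nowhere else. This gives both nonsingularity and the span condition.

Apply Lemma \ref{lem:select} with $\mu=0$ and $H=(RQ_\lambda^{-1}R')^{-1}$. Pass to an almost sure representation of the weak convergence. Then $J_T\to J$ uniformly, and $J$ is continuous with a unique maximizer, so $\hat\lambda\to\lambda^*$. The matrix with rows $\hat\eta_k(\hat\lambda)'$ therefore converges in distribution to $\bN(\lambda^*)$, whose last $K$ rows have rank $p$.

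Let $\eta_k'$ denote the rows of $\bN(\lambda^*)$, and let $y=\eta_0'(\sum_{k=0}^K\eta_k\eta_k')^{-1}\eta_0$. This is the first diagonal entry of the projection on the column space of $\bN(\lambda^*)$. By invariance, that space is uniformly distributed among the $p$-dimensional subspaces of $\mathbb R^{K+1}$. Hence $y\sim\mathrm{Beta}(p/2,\nu/2)$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:beta}
F_T^*(\hat\lambda)\to^d\frac\nu p\,\eta_0'\Big(\sum_{k=1}^K\eta_k\eta_k'\Big)^{-1}\eta_0=\frac\nu p\,\frac y{1-y}\sim F_{p,\nu}.
\end{equation}
When $p=1$, the direction of $\bN(\lambda^*)$ is uniform on the sphere, which gives the $t_K$ limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $x$ be a standard normal vector and $A$ a small symmetric matrix. The density of $N(0,I+A)$ is a smooth function of $A$ with values in $L^1$. Its ratio to the standard normal density is
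\begin{equation}\label{eq:LR}
1+\tfrac12(x'Ax-\tr A)+\tfrac18\big[(x'Ax-\tr A)^2-4x'A^2x+2\tr A^2\big]+\mathrm{rem},
\end{equation}
where $E|\mathrm{rem}|=O(|A|^3)$.

\emph{Part (a).} Let $\Omega_\lambda=\int D'\Omega D$. By \eqref{eq:osc}, we have $\cov(S_j,S_k)=1\{j=k\}\Omega_\lambda+O(h)$, and $Q_{\lambda,k}=O(h)$ for $k\ge1$. So the stacked vector $(V^{-1/2}\eta_k)_{k=0}^K$ in Lemma \ref{lem:limit} has covariance $I+A$, with $A=O(h)$ and first diagonal block $A_{00}=0$. It has a density when $h$ is small. For $k\ge1$, both $Q_{\lambda,k}$ and $\cov(S_k,S_0)$ are $O(h)$, so
\[
\var(\eta_k)=RQ_\lambda^{-1}\var(S_k)Q_\lambda^{-1}R'+O(h^2).
\]
Since $\sum_{k\ge1}\phi_k^2\equiv K$, we have $\sum_{k\ge1}\var(S_k)=K\Omega_\lambda$. Thus $\sum_{k\ge1}A_{kk}=O(h^2)$.

Let $\mathcal A$ be the event that the limiting statistic is at most a given value. The statistic is unchanged when every $\eta_k$ is multiplied by $V^{-1/2}$, and $\mathcal A$ has the F probability when $A=0$. The event is invariant under changing the sign of any one $\eta_k$ and under permuting $\eta_1,\dots,\eta_K$. Hence $\mathbb M=E[1_{\mathcal A}(xx'-I)]$ is block diagonal, with $\mathbb M_{kk}=\mathbb M_{11}$ for $k\ge1$. The linear term of \eqref{eq:LR} contributes $\frac12\tr(\mathbb M_{11}\sum_{k\ge1}A_{kk})=O(h^2)$. The other terms contribute $O(|A|^2)$. Both bounds are uniform in $\mathcal A$.

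\emph{Part (b).} Here $Q_{\lambda,k}=0$ for $k\ge1$, so $\eta_k=\sum_j\psi_k(j/n)\xi_j$. The $\xi_j$ are independent, $\sum_jA_j=0$, and $A_j=O(h)$ by the argument for \eqref{eq:osc}. Normalize the $\xi_j$ to have variances $I_p+A_j$. Let $\xi$ be the matrix with rows $\xi_j'$, let $\Pi$ be the projection on its column space, and let $\iota=n^{-1/2}(1,\dots,1)'$. The matrix $(\psi_k(j/n)/\sqrt n)$ is orthogonal. So, by the identity in \eqref{eq:beta}, the limiting test rejects when $y=\iota'\Pi\iota>y_\alpha$.

Put $f=1\{y>y_\alpha\}-\alpha$, and take expectations with all $A_j=0$. Then $f$ has mean zero, is symmetric in the rows of $\xi$, and is independent of $\xi'\xi$. Therefore $E[f\xi_j\xi_j']=n^{-1}E[f\xi'\xi]=0$. By \eqref{eq:LR}, the rejection probability minus $\alpha$ is
\[
\tfrac18E\Big[f\Big(\sum_j\xi_j'A_j\xi_j\Big)^2\Big]+O\Big(\sum_j|A_j|^3\Big).
\]
For symmetric matrices $A$ and $\tilde A$, let $c_{ij}(A,\tilde A)=E[f\,\xi_i'A\xi_i\;\xi_j'\tilde A\xi_j]$. From $E[f\tr(A\xi'\xi)\tr(\tilde A\xi'\xi)]=0$, we get $c_{11}+(n-1)c_{12}=0$. Since $\sum_jA_j=0$,
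\[
E\Big[f\Big(\sum_j\xi_j'A_j\xi_j\Big)^2\Big]=\sum_j(c_{11}-c_{12})(A_j,A_j)=\frac n{n-1}\sum_jc_{11}(A_j,A_j).
\]
The function $f$ is invariant under right rotations of $\xi$. Given $\Pi$, the variable $|\xi_1|^2$ is distributed as $\Pi_{11}\chi^2_n$. It follows that
\[
c_{11}(A,A)=\frac{n(n+2)}{p(p+2)}\big[(\tr A)^2+2\tr A^2\big]\,E[f\Pi_{11}^2].
\]

The law of $\Pi$ is invariant under rotations that fix $\iota$. To find $E[\Pi_{11}^2\mid y]$, we may therefore replace the first coordinate vector by $n^{-1/2}\iota+(1-1/n)^{1/2}z$, with $z$ independent and uniform on the unit sphere of $\iota^\perp$. The component of $\Pi\iota$ in $\iota^\perp$ has squared length $y(1-y)$. The compression of $\Pi$ to $\iota^\perp$ has trace $p-y$, and its square has trace $p-2y+y^2$. Thus
\begin{align*}
n^2E[\Pi_{11}^2\mid y]&=y^2+4y(1-y)+2y(p-y)+\frac{n-1}{n+1}\big[(p-y)^2+2(p-2y+y^2)\big]\\
&=\text{constant}-\frac2{n+1}\,\pi(y),
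\end{align*}
where $\pi(y)=(n+4)y^2-2(p+2)y+p(p+2)/(n+2)$. Using $\frac d{dy}[y(1-y)w(y)]=\frac12(p-ny)w(y)$, we find
\[
\frac d{dy}\big[y(1-y)w(y)\{p+2-(n+4)y\}\big]=\frac{n+2}2\,w(y)\pi(y).
\]
Integrating over $(0,1)$ shows that $E\pi(y)=0$. Integrating over $(y_\alpha,1)$ then gives
\[
E[f\Pi_{11}^2]=-\frac{4y_\alpha(1-y_\alpha)w(y_\alpha)[(n+4)y_\alpha-p-2]}{n^2(n+1)(n+2)} .
\]
Combining these displays yields the stated expansion.

Finally, $\kappa>0$ if and only if
\[
\alpha<P\Big(y>\frac{p+2}{n+4}\Big)=P\Big(\chi_p^2>\frac{p+2}{\nu+2}\chi^2_\nu\Big),
\]
where the two chi-square variables are independent. For $p\le2$, the survival function of $\chi_p^2$ is convex. By Jensen's inequality, the right side exceeds $P(\chi_p^2>p+2)$, which exceeds $0.083$. For $p\ge3$, we use the fact that $P(\chi_d^2>d+2)$ increases with $d$ \citep{Pinelis2021}; its limit is $1/2$. The right side is then at least
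\[
P(\chi^2_\nu\le\nu+2)\,P(\chi_p^2>p+2)\ge\tfrac12P(\chi_3^2>5)>0.085 .
\]
When $\kappa>0$ and $h$ is small, the quadratic term dominates the remainder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
In (a)--(c), the identities \eqref{eq:algebra} hold with $B_{k,T}(r)$ replaced by $B_{k,T}(r)+C_{k,T}(r\wedge\lambda_0)\delta_T$. By Lemma \ref{lem:copies}, uniformly on $\cL$, this adds $[\Delta(\lambda)+o_p(1)]\delta_T$ to $\hat\eta_0$ and $o_p(|\delta_T|)$ to $\hat\eta_k$ for $k\ge1$, where
\[
\Delta(\lambda)=RQ_\lambda^{-1}\int_0^{\lambda_0}D(r,\lambda)'Q(r)\,dr,\qquad \Delta(\lambda_0)=\cR .
\]
Part (a) follows from the noncentral law of Hotelling's statistic.

Now let $\cR=I_m$. For a unit vector $e$, put $f(r)=e1\{r\le\lambda_0\}$ and $\|f\|_Q^2=\int f'Qf$. The identity between the Wald numerator and the difference of sums of squares gives
\begin{equation}\label{eq:ident}
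e'\Delta(\lambda)'H(\lambda)\Delta(\lambda)e=\min_{c\in\mathbb R^m}\|f-c\|_Q^2-\min_{b\in\mathbb R^{2m}}\|f-D(\cdot,\lambda)b\|_Q^2 .
\end{equation}
The last minimum is zero only at $\lambda=\lambda_0$. So $\lambda_0$ is the unique maximizer of \eqref{eq:ident}.

For (b), the limit $F_\delta^*$ exists by the proof of Theorem \ref{thm:main}, with $\mu=\Delta\delta$ in Lemma \ref{lem:select}. Take a sequence with $|\delta|\to\infty$ and $\delta/|\delta|\to e$, and hold the paths of the $G_k$ fixed. Then $J/|\delta|^2$ converges uniformly to \eqref{eq:ident}, so $\lambda^*\to\lambda_0$ almost surely. Consequently
\[
\frac{F_\delta^*}{|\delta|^2}\to\frac\nu p\,e'\Big(\sum_{k=1}^KG_k(\lambda_0)G_k(\lambda_0)'\Big)^{-1}e\quad\text{almost surely}.
\]
The known-date limit, divided by $|\delta|^2$, converges to the same variable. This variable has a continuous distribution, so both distribution functions converge uniformly by P\'olya's theorem. Every sequence with $|\delta|\to\infty$ has a subsequence of this kind, which proves (b).

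For (c), pass to a subsequence on which $\delta_T/|\delta_T|\to e$. Then $J_T/|\delta_T|^2$ converges to \eqref{eq:ident} uniformly in probability, so $\hat\lambda\to^p\lambda_0$. Hence $\hat\eta_0(\hat\lambda)/|\delta_T|\to^pe$, while $\hat\eta_k(\hat\lambda)/|\delta_T|\to^p0$ for $k\ge1$. The claim follows from
\begin{equation}\label{eq:lower}
F_T\ge K|\hat\eta_0|^2\Big/\sum_{k=1}^K|\hat\eta_k|^2 .
\end{equation}

For (d), the term added to $B_{k,T}(r)$ is $\sqrt T\int_0^r(dC_{k,T})\beta$. By \eqref{eq:parts} and Lemma \ref{lem:copies}, uniformly on $\cL$, we have $T^{-1/2}\hat\eta_0\to^pRQ_\lambda^{-1}\int D'Q\beta$ and $T^{-1/2}\hat\eta_k\to^p0$ for $k\ge1$. So $J_T(\hat\lambda)/T$ has a positive limit, and $T^{-1/2}|\hat\eta_0(\hat\lambda)|$ is bounded away from zero in probability. Now apply \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
Write $\tilde X_t(\lambda)=(X_t,Z_t)D(t/T,\lambda)$, where $D(\cdot,\lambda)$ is a matrix of zeros and ones that is constant on each regime. If $D(\cdot,\lambda)b=0$ almost everywhere, then $b=0$. So $Q_\lambda=\int D'QD$ is positive definite, and it is continuous in $\lambda$. The identities \eqref{eq:algebra} are unchanged. Lemma \ref{lem:copies} applies to $(X_t,Z_t)$, at the knots under (C1) and on $[0,1]$ otherwise.

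The step functions $D(\cdot,\lambda)Q_\lambda^{-1}R'e$ can jump only at $\lambda_1,\dots,\lambda_s$. Since $RQ_\lambda^{-1}R'$ is invertible, they are nonzero for $e\ne0$, and some $e$ makes all $s$ jumps nonzero. Thus $\var G(\lambda)$ is nonsingular, and the span of the coordinates of $G(\lambda)$ determines $\lambda$. The proof of Theorem \ref{thm:main} now applies with $sp$ in place of $p$.
\end{proof}

\end{document}
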